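\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\barm}{\overline{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Ups}{\Upsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Projective compactness of arbitrary order]
{Projective compactness of arbitrary order\\ and normal forms at infinity}
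\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pseudo--Riemannian metrics on the interior of a
manifold with boundary whose projective structure extends smoothly to a
boundary at infinity. Nothing is assumed about signature, curvature or
volume growth. Near each boundary component such a metric has one of
three explicit forms, and every metric of these forms has the required
property.

It follows that a metric can be projectively compact of order $\alpha$
only if $2/\alpha$ is an integer. The asymptotic form which \v Cap and
Gover proved to be necessary in order two turns out to be necessary in
every order, with one exception. In order one and indefinite signature
the boundary may contain a hypersurface representing null infinity, and
we give a necessary and sufficient form which is valid across it.

We also describe the induced boundary geometry. Finally, we show that
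the determinant of a solution of the metricity equation can vanish only
along a smooth hypersurface, unless it has a zero of infinite order.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Suppose that $g$ is a pseudo--Riemannian metric on the interior $M$ of a
manifold $\barm$ whose boundary $\partial M$ lies at infinity for $g$. To
connect the geometry of $M$ with a geometry on $\partial M$, one asks
that some weaker structure underlying $g$ extend to $\barm$. Conformal
compactification does this with the conformal class, and projective
compactification does it with the unparametrized geodesics. The basic
examples of the latter are the Klein model of hyperbolic space and the
radial compactifications of Euclidean and Minkowski space.

\v Cap and Gover \cite{CG1} call $g$ \emph{projectively compact of order}
$\al>0$ if, for local defining functions $\rho$ of $\partial M$, the
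projective modification of the Levi--Civita connection by the one--form
$\frac{d\rho}{\al\rho}$ is smooth up to the boundary. For integral
$k=2/\al$ they proved \cite[Theorem 2.6]{CG1} that this holds if locally
\begin{equation}\label{CGform}
g=C\frac{d\rho^2}{\rho^{2k}}+\frac{h}{\rho^k}.
\end{equation}
Here $h$ and $C$ are smooth up to the boundary, $h$ is non--degenerate on
$T\partial M$, and $C$ is nowhere zero, with derivatives along
$\ker d\rho$ divisible by $\rho^k$. The main theorem of \cite{CG2}
(Theorem 7 there) is the converse for $\al=2$. In that case
\eqref{CGform} always holds, with a constant $C$ which is determined by
the boundary value of the scalar curvature.

The other converse results known to us concern the orders one and two
and have curvature hypotheses. A smooth extension of the projective
structure to a boundary at infinity forces order two if the scalar
curvature stays away from zero \cite{CG3}. It forces order one for
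Ricci--flat metrics \cite{CG1} and, by work of Flood and Gover
\cite{FlG}, for scalar--flat metrics whose metricity tractor has corank
one everywhere. For order one, the strongest results are in the recent
article \cite{CG4}. It treats the wider class of projectively
pre--compact metrics, assuming that they are asymptotically Ricci--flat
in tangential directions. Under this assumption the boundary is
decomposed into space--like, time--like and null infinity, an asymptotic
form is found around every boundary point, and projective compactness is
characterized in terms of that form. We are not aware of necessity
results for any other order.

In this article we settle the problem for all orders, without curvature
hypotheses, and without assuming that $g$ has an order at all. Our main
result is Theorem \ref{main}. It states that the projective structure of
$g$ extends smoothly to a connected boundary at infinity if and only if
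near the boundary we have either
\begin{equation}\label{normal}
g=\ep\frac{d\rho^2}{f(\rho)^2}+\frac{h_\rho}{f(\rho)}
\end{equation}
or
\begin{equation}\label{nullform}
g=v\frac{d\rho^2}{\rho^4}-\frac{dv\,d\rho}{\rho^3}+\frac{h}{\rho^2}.
\end{equation}
In \eqref{normal}, $\ep=\pm1$, $h_\rho$ is a smooth family of metrics on
$\partial M$, and $f$ is any smooth function of one variable which
vanishes at $0$ and is positive elsewhere. In \eqref{nullform}, the
function $v$ and the tensor field $h$ are smooth up to the boundary and
subject only to a pointwise non--degeneracy condition. This second form
is needed precisely when $v$ has zeros on $\partial M$, and these zeros
make up null infinity.

The form \eqref{normal} splits into two cases. If $f$ vanishes to finite
order $k$, then $g$ is projectively compact of order $2/k$ and satisfies
\eqref{CGform} with $C=\ep(1+m\rho^{k-1})^2$. The constant $m$ is an
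invariant, so for $k\geq2$ one cannot in general make $C$ constant. For
$k=2$ it corresponds to the mass aspect discussed in \cite{BH,CG4}, and
we show that the presence of null infinity forces it to vanish. If $f$
vanishes to infinite order, then $g$ is not projectively compact of any
order. This is the only way in which a smooth projective extension at
infinity can fail to be a projective compactification.

The proof in \cite{CG2} inverts the metricity tractor, which is possible
along the boundary only in order two. We work instead with the adjugate
of the solution $\si$ of the metricity equation determined by $g$. This
is a Killing tensor, a fact which underlies the classical quadratic
integral of geodesically equivalent metrics, see \cite{MT}. In Section
\ref{2} we use it to show that the rank of $\si$ drops by at most two at
the boundary, and that it drops by two only along a hypersurface of
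$\partial M$.

Section \ref{3} contains the classification. We take over the geodetic
transversals of \cite{CG2} and show that they can be chosen orthogonal to
a family of hypersurfaces. This leads to \eqref{normal}, which is an
analogue of the geodesic normal forms of Graham--Lee \cite{GL} and
Joshi--S\'a Barreto \cite{JS}; in those works an asymptotic form is
assumed from the outset. The shape of \eqref{nullform} is not new. It is
the one found in \cite{CG4} under the curvature assumption mentioned
above, and in Lorentzian signature it is a special case of the scattering
metrics of Baskin, Vasy and Wunsch \cite{BVW}. What we add is that it is
forced by the projective extension alone.

In Section \ref{4} we read off the boundary geometry and the curvature
asymptotics in all orders, which in particular recovers the main theorem
of \cite{CG2}. Section \ref{5} applies the method to manifolds without
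boundary. There we prove that the degeneracy locus of a solution of the
metricity equation is a smooth hypersurface and a projective infinity,
provided only that the determinant has no zero of infinite order. In
\cite{FlG} this was obtained under constant rank assumptions on the
metricity tractor.

\section{The rank of the metricity solution}\label{2}

We first translate the problem into a question on the degeneration of a
smooth tensor field $\si$ which satisfies a linear differential equation.
We then determine the possible ranks of $\si$ and deduce a decomposition
of the boundary.

\subsection{Projective extensions and volume growth}\label{2.1}
The manifold $\barm=M\cup\partial M$ is connected and has dimension
$n+1\geq2$. All connections are torsion free, and smoothness is meant in
the $C^\infty$ sense. Juxtaposition of one--forms denotes the symmetric
product $\omega\eta=\frac12(\omega\otimes\eta+\eta\otimes\omega)$.
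Defining functions $\rho$ for $\partial M$ are positive in $M$, and
$\cO(\rho^j)$ stands for $\rho^j$ times an object which is smooth up to
the boundary. The symbol $O(|z|^j)$ has its usual meaning.

For a connection $\nabla$ and a one--form $\Ups$, the projective
modification $\nabla+\Ups$ is the connection
$\nabla_\xi\eta+\Ups(\xi)\eta+\Ups(\eta)\xi$. Let $\nabla$ be the
Levi--Civita connection of a metric $g$ on $M$. The \emph{projective
structure of $g$ extends smoothly} if near each boundary point some
projective modification of $\nabla$ is smooth up to the boundary. As in
\cite{CG3}, we also require that $\nabla$ itself extends smoothly to no
neighborhood of a boundary point, and we express this by saying that
$\partial M$ is \emph{at infinity}. This condition holds if $g$ is
geodesically complete, and it holds if $g$ is projectively compact of any
order.

Suppose that the projective structure extends, and fix a smooth positive
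volume density $\vol_0$ on $\barm$. Exactly one connection $\hat\nabla$
in the extended projective class preserves $\vol_0$. Define a positive
function $\tau$ on $M$ by
$$
\vol(g)=\tau^{-(n+2)/2}\vol_0 .
$$
A projective modification by $\Ups$ changes the induced connection on
volume densities by $-(n+2)\Ups$, so
\begin{equation}\label{hat}
\hat\nabla=\nabla+\frac{d\tau}{2\tau}.
\end{equation}
By changing $\vol_0$ we can multiply $\tau$ by any smooth positive
function on $\barm$. From \eqref{hat} we see that $g$ is projectively
compact of order $\al$ if and only if $\rho^{-2/\al}\tau$ extends to a
smooth positive function, compare \cite[Proposition 2.3]{CG1}.

\subsection{The metricity solution and its adjugate}\label{2.2}
Put
$$
\si^{ab}=\tau^{-1}g^{ab},\qquad K_{ab}=\tau^2g_{ab}.
$$
By \eqref{hat}, there is a vector field $\mu$ for which $\si$ satisfies
the \emph{metricity equation}
\begin{equation}\label{metr}
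\hat\nabla_c\si^{ab}=\delta^a_c\mu^b+\delta^b_c\mu^a .
\end{equation}
We use the following result of \v Cap and Gover, see \cite{CG3} or
\cite[Proposition 1]{CG2}: \emph{if the projective structure of $g$
extends smoothly to $\barm$, then so does $\si$.} The reason is that, by
\cite{EM}, solutions of \eqref{metr} correspond to parallel sections for
a linear connection determined by the projective structure.

Taking a trace in \eqref{metr}, we see that $\mu$ is smooth on $\barm$.
In a frame of unit volume for $\vol_0$ we have $\tau=\pm\det\si$ and
$K=\tau\si^{-1}=\pm\adj\si$, with the same constant sign. Hence $\tau$
and $K$ are smooth on $\barm$ as well. By \eqref{hat}, $\nabla$ extends
to a neighborhood of $x\in\partial M$ if and only if $\tau(x)\neq0$. Thus
$\partial M$ is at infinity if and only if $\tau|_{\partial M}=0$.

With Section \ref{5} in mind, we state the next two results for arbitrary
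solutions of \eqref{metr}. The first is well known.

\begin{lemma}\label{basic}
On a manifold of dimension $n+1$, with or without boundary, let
$\hat\nabla$ be a connection preserving a volume density, and let $\si$
be a symmetric tensor field satisfying \eqref{metr}. Put
$\tau=\pm\det\si$ and $K=\pm\adj\si$, with the same constant sign.

(i) For each one--form $\omega$, the vector field $X=\si(\omega)$
satisfies $X\cdot\tau=2\omega(\mu)\tau$.

(ii) Along each geodesic $\ga$ of $\hat\nabla$, the function
$K(\ga',\ga')$ is constant.
\end{lemma}
\begin{proof}
The derivative of the determinant is
$\hat\nabla_c\tau=K_{ab}\hat\nabla_c\si^{ab}=2K_{cb}\mu^b$. Together with
$\si^{ac}K_{cb}=\tau\delta^a_b$ this gives (i).

Where $\si$ has an inverse $s_{ab}$, put $\mu_a=s_{ab}\mu^b$.
Differentiating $K=\tau s$ gives
$$
\hat\nabla_cK_{ab}=\tau(2\mu_cs_{ab}-\mu_as_{bc}-\mu_bs_{ac}),
$$
so $\hat\nabla_{(c}K_{ab)}=0$. By \eqref{metr}, the value of
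$\hat\nabla K$ at a point is a universal polynomial in the values of
$\si$ and $\mu$. The identity therefore persists for degenerate $\si$,
and it implies (ii).
\end{proof}

\subsection{Degenerate points}\label{2.3}
The conserved quantity in Lemma \ref{basic} carries information from
points where $\si$ is invertible to points where it is not.

\begin{prop}\label{rank}
In the setting of Lemma \ref{basic}, let $x$ be a zero of $\tau$. Suppose
that some geodesic $\ga$, defined on $[0,1]$, starts at $x$, runs in the
interior for $t>0$, and satisfies $\tau(\ga(1))\neq0$. Then $\si(x)$ has
rank $n$ or $n-1$.

If the rank is $n-1$, then there are a constant $c\neq0$ and coordinates
$z^0,\dots,z^n$ centered at $x$, not necessarily adapted to the boundary,
such that
\begin{gather}
\si(x)=\diag(0,0,\pm1,\dots,\pm1),\quad \mu^1(x)=1,\quad
\si^{11}=2z^1+O(|z|^2),\label{jet1}\\
\tau=-c(z^0)^2+O(|z|^3),\qquad
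K=2c\,(z^1dz^0-z^0dz^1)\,dz^0+O(|z|^2).\label{jet2}
\end{gather}
\end{prop}
\begin{proof}
Let $J$ be a Jacobi field along $\ga$. Locally on $(0,1]$ it comes from a
variation through geodesics. Differentiating the conserved quantity
$K(\ga',\ga')$ with respect to the variation, we find that
$$
I=(\hat\nabla_JK)(\ga',\ga')+2K(\ga',\hat\nabla_{\ga'}J)
$$
is constant on $(0,1]$, and hence on $[0,1]$. As $K$ is non--degenerate
at $\ga(1)$, we can prescribe $J$ and $\hat\nabla_{\ga'}J$ at $t=1$ so
that $I\neq0$. Evaluating at $t=0$ shows that \emph{the one--jet of $K$
at $x$ is non--zero}. If $\si(x)$ had rank at most $n-2$, then all
$n\times n$ minors of $\si$ would vanish to second order at $x$. This
proves the first claim.

Let the rank be $n-1$. Choose coordinates centered at $x$ in which the
Christoffel symbols of $\hat\nabla$ vanish at $x$ and $\si(x)$ is as in
\eqref{jet1}. All entries in the first two rows and columns of
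$(\si^{ab})$ are $O(|z|)$. If $B$ denotes the upper left $2\times2$
block, then expanding the determinant and the cofactors gives
$$
\tau=c\det B+O(|z|^3),\qquad
(K_{ab})=c\begin{pmatrix}\adj B&0\\0&0\end{pmatrix}+O(|z|^2)
$$
with $c\neq0$. By \eqref{metr}, $B^{ab}=z^a\mu^b(x)+z^b\mu^a(x)+O(|z|^2)$
for $a,b\in\{0,1\}$. Since the one--jet of $K$ is non--zero, so is the
vector $(\mu^0(x),\mu^1(x))$. After a linear change of $z^0,z^1$ this
vector equals $(0,1)$, and then
$$
B=\begin{pmatrix}0&z^0\\ z^0&2z^1\end{pmatrix}+O(|z|^2).
$$
This gives \eqref{jet1} and \eqref{jet2}.
\end{proof}

\subsection{The decomposition of the boundary}\label{2.4}
We return to a metric $g$ on $M$ and to the objects $\tau$, $\si$, $K$
which it determines.

\begin{prop}\label{decomp}
Suppose that the projective structure of $g$ extends smoothly and that
$\partial M$ is at infinity. Let $\rho$ be a defining function. Then
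along $\partial M$ we have
$$
\si(d\rho)=0,\qquad K=C\,d\rho^2
$$
for a smooth function $C$ on $\partial M$. Where $C\neq0$, the tensor
$\si$ is a non--degenerate element of $S^2T\partial M$. Where $C=0$, we
have $dC\neq0$, and $\tau$ vanishes to order exactly two in transversal
directions.
\end{prop}
\begin{proof}
Suppose that some vector field $\si(\omega)$ is transversal at
$x\in\partial M$. Changing the sign of $\omega$ if necessary, its
integral curve from $x$ enters $M$. By Lemma \ref{basic}, $\tau$
satisfies a homogeneous linear ODE along this curve, with initial value
zero. This contradicts $\tau>0$ on $M$. So $\si$ has values in
$T\partial M$, that is, $\si(d\rho)=0$ along $\partial M$.

Proposition \ref{rank} applies to each $x\in\partial M$, with $\ga$ a
short transversal geodesic. If $\si(x)$ has rank $n$, its image is
$T_x\partial M$. Then $K(x)$ is non--zero and annihilates this image, so
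it is a non--zero multiple of $d\rho^2$. If the rank is $n-1$, then
$K(x)=0$. Thus $K=C\,d\rho^2$ along $\partial M$, and $C$ vanishes exactly
at the points of rank $n-1$.

At such a point we use \eqref{jet2}. Since $\tau$ vanishes on
$\partial M$, the kernel of $dz^0(x)$ is $T_x\partial M$, which gives the
claim on $\tau$. It also follows that $K=2cz^1(dz^0)^2+O(|z|^2)$ along
$\partial M$ and that $dz^1$ is non--zero on $T_x\partial M$. Hence
$dC(x)\neq0$.
\end{proof}

The sign of $C$ does not depend on $\rho$ or $\vol_0$. It decomposes the
boundary as
$$
\partial M=\partial M_+\sqcup\partial M_0\sqcup\partial M_- ,
$$
where $\partial M_\pm$ are open and $\partial M_0$ is either empty or a
closed embedded hypersurface across which $C$ changes sign. By Lemma
\ref{basic}, the sign of $g(\ga',\ga')$ along a geodesic meeting the
boundary transversally is the sign of $C$ at its endpoint. We therefore
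call $\partial M_0$ \emph{null infinity}. It is empty if $g$ is definite.

\section{Normal forms at infinity}\label{3}

We treat the open parts $\partial M_\pm$ first. The behavior at null
infinity is then obtained from smoothness of $K$ across $\partial M_0$.
Except in the converse statements and in Section \ref{3.5}, we keep the
assumptions of Proposition \ref{decomp}.

\subsection{Transversals without twist}\label{3.1}
Let $V$ be a connected component of $\partial M\setminus\partial M_0$,
let $\ep=\pm1$ be the sign of $C$ on $V$, and let $\iota:V\to\barm$ be
the inclusion. By a \emph{collar} of $V$ we mean a diffeomorphism,
extending the identity of $V$, from an open neighborhood of $V$ in
$\barm$ onto a set $\{(t,y):y\in V,\ 0\leq t<\delta(y)\}$, where $\delta$
is smooth and positive. We shrink such neighborhoods without further
mention. The following is a variant of the geodetic transversals of
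\cite[Section 2.5]{CG2}.

\begin{definition}
A \emph{unit transversal} is a smooth vector field $\xi$ near $V$ which
points inward along $V$ and satisfies $\hat\nabla_\xi\xi=0$ and
$K(\xi,\xi)=\ep$. On the interior of its domain we put
$\theta_\xi=\tau^{-1}K(\xi,\cdot\,)$.
\end{definition}

Take an inward pointing vector field along $V$ with $K(\xi,\xi)=\ep$. The
geodesics of $\hat\nabla$ with these initial velocities define a collar,
and by Lemma \ref{basic} their velocity field $\partial_t$ is a unit
transversal. So a unit transversal is obtained by prescribing its
boundary value.

\begin{lemma}\label{exact}
There is a unit transversal $\xi$ for which $\theta_\xi$ is exact.
\end{lemma}
\begin{proof}
Let $\xi$ be any unit transversal, and let $\pi$ be the projection of its
collar onto $V$. By \eqref{hat}, the vector field $u=\tau\xi$ satisfies
$\nabla_uu=0$. Moreover $g(u,u)=\ep$ and $\theta_\xi=g(u,\cdot\,)$, so
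$$
d\theta_\xi(u,Y)=g(\nabla_uu,Y)-g(\nabla_Yu,u)=0
$$
for all $Y$. Being closed and horizontal, $d\theta_\xi$ is the pullback
under $\pi$ of a two--form on $V$. Choose a section $s$ of $\pi$ with
values in $M$ and put $\la=s^*\theta_\xi$. Then $d\theta_\xi=\pi^*d\la$.
Hence $\theta_\xi-\pi^*\la$ is closed, and its pullback under the homotopy
equivalence $s$ vanishes. Thus $\theta_\xi-\pi^*\la$ is exact on the
interior of the collar.

Next we show that the singular part of $\theta_\xi$ does not depend on
$\xi$. In local coordinates $(y^0=\rho,y^1,\dots,y^n)$ at a point of $V$,
the matrix $(\si^{ij})_{i,j\geq1}$ has a smooth inverse $(b_{ij})$ by
Proposition \ref{decomp}. Put $b=b_{ij}dy^idy^j$. The one--form
$\nu_0=d\rho-\si^{0i}b_{ij}dy^j$ equals $d\rho$ along $V$ and is
$\si$--orthogonal to $dy^1,\dots,dy^n$. Therefore
$\si(\nu_0,\nu_0)=\det(\si^{ab})/\det(\si^{ij})$, which is $\tau$ times a
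smooth nowhere vanishing function. Inverting $\si$, we obtain
$$
K=\ep\nu^2+\tau b,
$$
where $\nu$ is a smooth positive multiple of $\nu_0$. The equation
$K(\xi,\xi)=\ep$ becomes $\nu(\xi)^2-1=-\ep\tau b(\xi,\xi)$, and
$\nu(\xi)>0$. Consequently
$$
\theta_\xi=\frac{\ep\nu}{\tau}+b(\xi,\cdot\,)
-\frac{b(\xi,\xi)}{1+\nu(\xi)}\,\nu .
$$
So for a second unit transversal $\tilde\xi$, the difference
$\theta_{\tilde\xi}-\theta_\xi$ is smooth up to the boundary. Since
$\iota^*\nu=0$, its pullback to $V$ is $\iota^*b(\tilde\xi-\xi,\cdot\,)$.

View $\si|_V$ as a map $T^*V\to TV$, and let $\tilde\xi$ be the unit
transversal with boundary value $\xi-\si(\la)$. This boundary value is
admissible because $K$ annihilates $TV$. We get
$\iota^*(\theta_{\tilde\xi}-\theta_\xi)=-\la$. Hence
$$
\eta=\theta_{\tilde\xi}-(\theta_\xi-\pi^*\la)
$$
is smooth up to the boundary and satisfies $\iota^*\eta=0$. The first
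paragraph, applied to $\tilde\xi$, gives
$d\eta=d\theta_{\tilde\xi}=\tilde\pi^*\Omega$ for a two--form $\Omega$ on
$V$. By continuity this holds up to the boundary, and so
$\Omega=\iota^*d\eta=0$. Thus $\eta$ is closed with $\iota^*\eta=0$, and
therefore exact on a collar. It follows that $\theta_{\tilde\xi}$ is
exact.
\end{proof}

\subsection{The normal form away from null infinity}\label{3.2}
In a collar with first coordinate $\rho$, a \emph{smooth family of
metrics} $h_\rho$ is a symmetric tensor field which is smooth up to the
boundary, annihilates $\partial_\rho$, and is non--degenerate on all level
sets of $\rho$, including $\rho=0$.

\begin{prop}\label{collar}
(i) There are a smooth function $f$ on an interval $[0,\delta)$, with
$f(0)=0$ and $f>0$ elsewhere, and a collar of $V$ in which $g$ has the
form \eqref{normal} for a smooth family of metrics $h_\rho$. Moreover,
$\tau=\hat\tau f(\rho)$ for a smooth positive function $\hat\tau$.

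(ii) Conversely, for any such $f$ and $h_\rho$, the projective structure
of the metric \eqref{normal} extends smoothly. The boundary is at
infinity, null infinity is empty, and one may take $\tau=f(\rho)$.
\end{prop}
\begin{proof}
(i) Take $\xi$ as in Lemma \ref{exact} and write $\theta_\xi=-\ep\,dr$.
The one--form
$$
\be=\ep K(\xi,\cdot\,)=-\tau\,dr
$$
is smooth up to the boundary and satisfies $\be(\xi)=1$ and
$\iota^*\be=0$.

We first work near one point of $V$, in coordinates $(t,y^1,\dots,y^n)$
centered at that point with $\xi=\partial_t$. Then $\be=dt+\be_idy^i$,
where the $\be_i$ vanish for $t=0$. The vector fields
$Y_i=\partial_i-\be_i\partial_t$ are smooth, tangent to the boundary, and
annihilate $r$. The map
$$
(\rho,z)\longmapsto\Fl^{Y_1}_{z^1}\circ\dots\circ\Fl^{Y_n}_{z^n}(\rho,0)
$$
defines a boundary chart in which $r=R(\rho)$ is a function of $\rho$
alone. In this chart $\be=\hat\tau\,d\rho$, where $\hat\tau=1/d\rho(\xi)$
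is smooth and positive. So $f:=-1/R'=\tau/\hat\tau$ is smooth up to
$\rho=0$, vanishes there, and is positive for $\rho>0$. In particular
$R$ is strictly decreasing, and $R(\rho)\to\infty$ as $\rho\to0$.

Now fix the functions $R$ and $f$ coming from one such chart. Since
$r\to\infty$ at each point of $V$, the function $\rho:=R^{-1}\circ r$,
extended by zero, is defined near all of $V$. In any other chart of the
above type it depends only on the first coordinate. So it is a smooth
defining function either near all boundary points of that chart or near
none of them. As $V$ is connected, $\rho$ is a defining function along
all of $V$. From $dr=-d\rho/f(\rho)$ and $\be(\xi)=1$ we get
$\tau=\hat\tau f(\rho)$ near $V$, again with $\hat\tau=1/d\rho(\xi)$.

Use $\rho$ and the projection along $\xi$ as a collar. Then
$\partial_\rho=\hat\tau\xi$, so $f\partial_\rho=\tau\xi$ and
$g(f\partial_\rho,\cdot\,)=\theta_\xi=\ep\,d\rho/f$. This proves
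\eqref{normal} for $\rho>0$, and inverting it gives
$$
\hat\tau\si=\ep f\,\partial_\rho\otimes\partial_\rho+h_\rho^{-1}.
$$
Hence $h_\rho^{-1}$ is smooth up to the boundary, where it is
non--degenerate by Proposition \ref{decomp}. The same then holds for
$h_\rho$.

(ii) Let the index $0$ refer to $\rho$, let $i,j,l$ refer to coordinates
on the boundary, and denote $\partial_\rho$ by a prime. The Levi--Civita
connection of \eqref{normal} has $\Ga^0_{00}=-f'/f$ and
$\Ga^i_{0j}=\frac12h^{il}h'_{lj}-\frac{f'}{2f}\delta^i_j$. The
modification by $\frac{df}{2f}$ cancels the singular terms, and the
Christoffel symbols of $\nabla+\frac{df}{2f}$ are
\begin{equation}\label{Christ}
\begin{gathered}
\hat\Ga^0_{00}=\hat\Ga^0_{0i}=\hat\Ga^i_{00}=0,\qquad
\hat\Ga^i_{0j}=\tfrac12h^{il}h'_{lj},\\
\hat\Ga^0_{ij}=\tfrac\ep2(f'h_{ij}-fh'_{ij}),\qquad
\hat\Ga^l_{ij}=\Ga^l_{ij}(h_\rho).
\end{gathered}
\end{equation}
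All of these are smooth up to the boundary. For
$\vol_0=|d\rho|\vol(h_\rho)$ we get $\tau=f(\rho)$ and
$K=\ep\,d\rho^2+fh_\rho$, which gives the remaining claims.
\end{proof}

\subsection{Finite order and the residue}\label{3.3}
For $y\in\partial M$, let $k(y)\in\{1,2,\dots,\infty\}$ be the order to
which $\tau$ vanishes at $y$. By Proposition \ref{collar} this is constant
on $V$, and equal to the order of $f$ at $0$. When it is finite, $f$ can
be normalized. This is the classical normal form for the vector field
$f\partial_\rho$ on a line, see \cite{Takens}; we include the short
argument.

\begin{prop}\label{finite}
Suppose that $k<\infty$ on $V$. Then in Proposition \ref{collar} one can
achieve $f=\rho^k/(1+m\rho^{k-1})$ for a constant $m\in\R$, with $m>-1$ if
$k=1$. After rescaling $h_\rho$ by $1+m\rho^{k-1}$, this reads
\begin{equation}\label{kform}
g=\ep(1+m\rho^{k-1})^2\frac{d\rho^2}{\rho^{2k}}+\frac{h_\rho}{\rho^k}.
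\end{equation}
The constant $m$ does not depend on any choices. For $k\geq2$, the metric
admits the form \eqref{CGform} with constant $C$ near a point of $V$ if
and only if $m=0$.
\end{prop}
\begin{proof}
A change of variable $\tilde\rho=\psi(\rho)$ with $\psi(0)=0$ and
$\psi'>0$ preserves the form \eqref{normal}. It replaces $h_\rho$ by
$\psi'h_\rho$, and it replaces $f$ by the function $\tilde f$ with
$d\tilde\rho/\tilde f=d\rho/f$. So we have to normalize the one--form
$d\rho/f$.

For $k=1$ we can write $d\rho/f=(1+m)\,d(\log\rho+F)$ with $F$ smooth and
$1+m=1/f'(0)$, and we take $\tilde\rho=\rho e^F$. For $k\geq2$,
integrating the Taylor expansion of $\rho^k/f$ gives
$$
\frac{d\rho}{f}=d\Big(-\frac{F(\rho)}{(k-1)\rho^{k-1}}+m\log\rho\Big)
$$
with $F$ smooth and $F(0)>0$. By the implicit function theorem, the
equation
$$
w^{1-k}-(k-1)m\rho^{k-1}\log w=F(\rho)
$$
has a smooth positive solution $w(\rho)$ near $\rho=0$. Then
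$\tilde\rho=\rho w$ satisfies
$d\rho/f=(\tilde\rho^{-k}+m\tilde\rho^{-1})\,d\tilde\rho$, as required.

Along any smooth curve leaving $V$ transversally, \eqref{normal} shows
that the length element of $g$ differs from $d\rho/f$ by a smooth
one--form. It therefore has a pole of order $k$, with residue $m$ if
$k\geq2$ and $1+m$ if $k=1$. The residue does not depend on the
parametrization of the curve, so $m$ is an invariant. For a metric
\eqref{CGform} with constant $C$, the length element differs from
$|C|^{1/2}\rho^{-k}d\rho$ by a smooth one--form, so its residue vanishes
if $k\geq2$.
\end{proof}

\subsection{Null infinity}\label{3.4}
Given a function $v$ and a symmetric tensor field $h$, both smooth up to
the boundary, we call the pair $(v,h)$ \emph{non--degenerate} if the
bilinear form
\begin{equation}\label{Gram}
\begin{pmatrix}v&-\frac12dv\\-\frac12dv&h\end{pmatrix}
\end{equation}
on $\R\oplus T\partial M$ is non--degenerate at each boundary point. In
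boundary coordinates $(\rho,y^i)$, the matrix $G$ of the tensor field
\eqref{nullform} with respect to the coframe $d\rho/\rho^2$, $dy^i/\rho$
is smooth up to the boundary, and \eqref{Gram} is its boundary value.

\begin{prop}\label{null}
(i) The function $k$ is locally constant on $\partial M$, and it equals
$2$ on $\partial M_0$.

(ii) Let $\partial M$ be connected and $\partial M_0\neq\emptyset$. Then
$m=0$ on every component of $\partial M\setminus\partial M_0$. For every
defining function $\rho$, the metric has the form \eqref{nullform} with a
non--degenerate pair $(v,h)$.

(iii) Conversely, a metric of the form \eqref{nullform} with a
non--degenerate pair $(v,h)$ is projectively compact of order one, and
$\partial M_0$ is the zero set of $v|_{\partial M}$.
\end{prop}
\begin{proof}
(i) It remains to work near a point $x\in\partial M_0$. By \eqref{jet2} we
have $k(x)=2$, and hence $k\leq2$ near $x$. Each of the two local sides of
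$\partial M_0$ at $x$ lies in a component $V$ as above. Suppose that
$k=1$ on $V$. By Proposition \ref{collar}, along $V$ we have
$K=\ep\hat\tau^2d\rho^2$ and $d\tau=\hat\tau f'(0)\,d\rho$, so
$$
K=\ep f'(0)^{-2}\,d\tau^2\qquad\text{along }V.
$$
Since $d\tau(x)=0$, the function $C$ would then vanish to second order as
one approaches $x$ from within $V$. This contradicts $dC(x)\neq0$. So
$k=2$ on both sides.

(ii) By (i), $k=2$ on all of $\partial M$. Given $\rho$, we can therefore
choose $\vol_0$ so that $\tau=\rho^2$, and then $K=\rho^4g$. For a smooth
function $w$ put
$$
Q(w)=w\,d\rho^2-\rho\,dw\,d\rho .
$$
Since $Q(\rho w)=-\rho^2dw\,d\rho$, the tensor field $Q(w)$ is determined
modulo $\cO(\rho^2)$ by the boundary value of $w$. Let $v$ be a smooth
extension of the function $C$ from Proposition \ref{decomp}. Then
$$
K=Q(v)+\rho T,
$$
where $T$ is smooth up to the whole boundary, including $\partial M_0$.

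We compute $T$ along a component $V$ of $\partial M\setminus\partial M_0$.
Let $\tilde\rho$ be a defining function near $V$ for which \eqref{kform}
holds, and write $\rho=\varphi\tilde\rho$. Then
$$
g=\ep\Big(1+\frac{2m\rho}{\varphi}\Big)
\Big(d\frac{\varphi}{\rho}\Big)^2+\cO(\rho^{-2}),
$$
and multiplying by $\rho^4$ gives
$$
K=Q(\ep\varphi^2)+2\ep m\varphi\rho\,d\rho^2+\cO(\rho^2).
$$
Thus $v=\ep\varphi^2$ and $T=2\ep m|v|^{1/2}d\rho^2$ along $V$. Because
$\partial M$ is connected, the closure of $V$ meets $\partial M_0$, where
$v|_{\partial M}$ has a simple zero. Smoothness of $T$ now forces $m=0$.
So $T$ vanishes on a dense subset of $\partial M$, and hence $T=\rho h$
with $h$ smooth. This is \eqref{nullform}. Finally,
$$
\vol(g)=|\det G|^{1/2}\rho^{-n-2}\,|d\rho\wedge dy^1\wedge\dots\wedge dy^n|,
$$
so $\tau=\rho^2$ shows that $\det G$ has no zeros on the boundary.

(iii) By non--degeneracy, $g^{-1}$ has smooth coefficients with respect to
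the frame $\rho^2\partial_\rho$, $\rho\partial_i$. Writing $\rho_a$ for
$d\rho$, we get
\begin{equation}\label{inverse}
g^{ab}=\cO(\rho^2),\qquad g^{ab}\rho_b=\cO(\rho^3).
\end{equation}
Let $D$ be the flat connection of the chart $(\rho,y^i)$, put
$\Ups=d\rho/\rho$, and let $D'$ be the projective modification of $D$ by
$-\Ups$. The difference tensor $A$ between $\nabla$ and $D'$ is also the
difference tensor between $\nabla+\Ups$ and $D$, so we have to show that
$A$ is smooth up to the boundary.

We can write $g=d(1/\rho)\,d(v/\rho)+\rho^{-2}h$. From
$D'_a\omega_b=D_a\omega_b+\Ups_a\omega_b+\Ups_b\omega_a$ and $Dd\rho=0$
we obtain
\begin{gather*}
D'd(1/\rho)=0,\qquad D'd(v/\rho)=\rho^{-1}Ddv,\\
D'_c(\rho^{-2}h_{ab})=\rho^{-2}(D_ch_{ab}+\Ups_ah_{cb}+\Ups_bh_{ac}).
\end{gather*}
Inserting this into the Koszul formula gives
\begin{align*}
g_{ad}A^d_{bc}&=\tfrac12(D'_bg_{ac}+D'_cg_{ab}-D'_ag_{bc})\\
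&=\rho^{-3}\rho_a\big(h_{bc}-\tfrac12D_bD_cv\big)+\cO(\rho^{-2}).
\end{align*}
So $A$ is smooth by \eqref{inverse}. The last claim holds because
$\rho^4g$ has boundary value $v\,d\rho^2$.
\end{proof}

\subsection{The classification}\label{3.5}
We can now state the main result. If the boundary is disconnected, it
applies to each component separately.

\begin{thm}\label{main}
Let $\barm$ be a manifold of dimension $n+1\geq2$ with interior $M$ and
connected boundary $\partial M$, and let $g$ be a pseudo--Riemannian
metric on $M$. The projective structure of $g$ extends smoothly to
$\barm$, with $\partial M$ at infinity, if and only if one of the
following mutually exclusive conditions holds.

(A) In some collar of $\partial M$,
$$
g=\ep(1+m\rho^{k-1})^2\frac{d\rho^2}{\rho^{2k}}+\frac{h_\rho}{\rho^k},
$$
where $\ep=\pm1$, $k$ is a positive integer, $m\in\R$ with $m>-1$ if
$k=1$, and $h_\rho$ is a smooth family of metrics.

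(B) For some, or equivalently every, defining function $\rho$,
$$
g=v\frac{d\rho^2}{\rho^4}-\frac{dv\,d\rho}{\rho^3}+\frac{h}{\rho^2}
$$
near $\partial M$, where $(v,h)$ is a non--degenerate pair and $v$ has a
zero on $\partial M$.

(C) In some collar of $\partial M$,
$$
g=\ep\frac{d\rho^2}{f(\rho)^2}+\frac{h_\rho}{f(\rho)},
$$
where $\ep=\pm1$, $h_\rho$ is a smooth family of metrics, and $f$ is
smooth, positive for $\rho>0$, and vanishes to infinite order at $0$.

In case (A), the numbers $\ep$, $k$ and $m$ are uniquely determined, and
$g$ is projectively compact of order $2/k$. In case (B), $g$ is
indefinite and projectively compact of order one. In case (C), $g$ is not
projectively compact of any order.
\end{thm}
\begin{proof}
Suppose that the projective structure extends with $\partial M$ at
infinity. If $\partial M_0\neq\emptyset$, then $g$ is indefinite and (B)
holds by Proposition \ref{null}. Otherwise we can take $V=\partial M$ in
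Proposition \ref{collar}. This gives (C) if $k=\infty$, and by Proposition
\ref{finite} it gives (A) if $k<\infty$.

The converse is contained in Propositions \ref{collar} and \ref{null}.
These also show that the cases are distinguished by $\partial M_0$ and
$k$. The sign $\ep$ is that of $C$, and $m$ is unique by Proposition
\ref{finite}. In cases (A) and (C) we may take $\tau=f(\rho)$, so the
claims on the order follow from the criterion in Section \ref{2.1}.
\end{proof}

Since a projectively compact metric satisfies the hypotheses of the
theorem, we obtain a characterization of projective compactness in all
orders.

\begin{cor}\label{orders}
Let $\partial M$ be connected and $\al>0$. A pseudo--Riemannian metric on
$M$ is projectively compact of order $\al$ if and only if either
$k=2/\al$ is an integer and (A) holds, or $\al=1$ and (B) holds. In
particular, the asymptotic form \eqref{CGform} is necessary and sufficient
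whenever $\al\neq1$ or the metric is definite.
\end{cor}

None of the three cases can be omitted. Case (A) occurs for all
admissible $\ep$, $k$, $m$ and all metrics $h_0$ on the boundary. For
example, the Einstein--de Sitter metric $-dt^2+t^{4/3}|dx|^2$ is of this
type for $t\to\infty$, with $k=4$ and $\rho$ a multiple of $t^{-1/3}$.
Minkowski space is of type (B): in the coordinates $\rho=1/t$ and $y=x/t$
one has $v=|y|^2-1$ and $h=|dy|^2$. The form \eqref{CGform} is impossible
at null infinity, since $\rho^4g$ vanishes there. Finally, $f=e^{-1/\rho}$
gives examples of type (C).

\section{Boundary metrics and curvature}\label{4}

In order two, the boundary has a non--degenerate projective second
fundamental form and the scalar curvature tends to a non--zero constant,
see \cite{CG2}. The normal forms show what replaces these statements in
the other orders. Throughout this section $g$ is as in Theorem
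\ref{main}, and $V$ is a component of $\partial M\setminus\partial M_0$.

\subsection{The boundary metric}\label{4.1}
For $2\leq k<\infty$ the boundary inherits a metric, rather than just a
conformal class.

\begin{prop}\label{boundary}
(i) If $k\geq2$, including $k=\infty$, then $\partial M$ is totally
geodesic. On $V$, the induced projective structure contains the
Levi--Civita connection of $h_0$.

(ii) If $2\leq k<\infty$, then the metric $h_0$ on $V$ given by
\eqref{kform} does not depend on any choices.

(iii) In case (B), this metric is the pullback to $V$ of
$$
-\frac{\ep}{4}\frac{dv^2}{v^2}+\frac{h}{|v|}.
$$
If $n\geq2$, it is projectively compact of order two at $\partial M_0$.
\end{prop}
\begin{proof}
(i) The boundary is totally geodesic if $\hat\nabla d\rho$ vanishes on
$T\partial M\times T\partial M$. This condition is independent of $\rho$
and of the connection in the projective class, see \cite[Section
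3.1]{CG2}. For $f'(0)=0$ it holds on each $V$ by \eqref{Christ}, and hence
everywhere by continuity. The second claim is also read off from
\eqref{Christ}.

(ii) The boundary values of $\rho^{2k}g$ and $\rho^{-k}g^{-1}$ are
$\ep\,d\rho^2$ and $h_0^{-1}$. If $\varphi\rho$ is another defining
function leading to \eqref{kform}, then the first of these gives
$\varphi^{2k}=\varphi^2$ on $V$. So $\varphi=1$ on $V$, and $h_0$ is
unchanged.

(iii) In the proof of Proposition \ref{null} we saw that the defining
function $\tilde\rho$ of \eqref{kform} satisfies
$(\rho/\tilde\rho)^2=|v|$ along $V$. Hence $h_0^{-1}$ is $|v|$ times the
boundary value of $\rho^{-2}g^{-1}$. That boundary value is the lower
right block of the inverse of \eqref{Gram}, namely
$(h-\frac{dv^2}{4v})^{-1}$, which gives the formula. Along $\partial M_0$,
non--degeneracy of \eqref{Gram} implies that $h$ is non--degenerate on
$T\partial M_0$. So $h_0$ has the form \eqref{CGform} with $k=1$,
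$C=-\ep/4$ and defining function $|v|$, and \cite[Theorem 2.6]{CG1}
applies.
\end{proof}

\subsection{Curvature asymptotics}\label{4.2}
Let $\Ric$ and $S$ be the Ricci and scalar curvature of $g$. As before,
the indices $i,j$ refer to directions along the level sets of $\rho$.

\begin{prop}\label{curvature}
Suppose that $k<\infty$, and write $g$ in the form \eqref{kform} near $V$.

(i) If $k=1$, then $S$ is smooth up to $V$, with boundary value
$-\frac{n(n+1)}{4C}$, where $C=\ep(1+m)^2$.

(ii) If $k\geq2$, then $\Ric_{ij}$ is smooth up to $V$. Its boundary
value is $\Ric(h_0)-\ep(n-1)h_0$ for $k=2$ and $\Ric(h_0)$ for $k\geq3$.
The function $\rho^{-k}S$ is smooth up to $V$, and its boundary value is
the $h_0$--trace of this tensor.

(iii) The full Ricci tensor is smooth up to $V$ if and only if $k=2$ and
$m=0$.
\end{prop}
\begin{proof}
We use \eqref{normal} with $f=\rho^k/(1+m\rho^{k-1})$, which for $k\geq2$
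has the same $h_0$. For $\hat\nabla=\nabla+\Ups$ with
$\Ups=\frac{df}{2f}$, the transformation law of the projective Schouten
tensor \cite{BEG} reads
$\Ric=\widehat{\Ric}+n(\hat\nabla\Ups+\Ups\otimes\Ups)$. By
\eqref{Christ}, $\widehat{\Ric}$ is smooth up to the boundary and
$\widehat{\Ric}_{ij}=\Ric(h_\rho)_{ij}+\frac\ep2f''h_{ij}+\cO(\rho^{k-1})$.
Using \eqref{Christ} also to compute $\hat\nabla\Ups$, we get
\begin{gather*}
\Ric_{00}=n\,\frac{2ff''-(f')^2}{4f^2}+\cO(1),\qquad \Ric_{0i}=\cO(1),\\
\Ric_{ij}=\Ric(h_\rho)_{ij}
+\ep\Big(\frac{f''}{2}-\frac{n(f')^2}{4f}\Big)h_{ij}+\cO(\rho^{k-1}).
\end{gather*}
Moreover, $S=\ep f^2\Ric_{00}+fh^{ij}\Ric_{ij}$. For $k=1$ this has
boundary value $-\frac\ep4n(n+1)f'(0)^2$, which proves (i).

For $k\neq2$ we have
$\Ric_{00}=\frac{nk(k-2)}{4}\rho^{-2}+\cO(\rho^{-1})$, while for $k=2$ we
have $\Ric_{00}=-nm\rho^{-1}+\cO(1)$. In particular
$f^2\Ric_{00}=\cO(\rho^{k+1})$ whenever $k\geq2$. For these $k$, the
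bracket in the formula for $\Ric_{ij}$ is smooth, with boundary value
$1-n$ if $k=2$ and $0$ if $k\geq3$. This proves (ii) and (iii).
\end{proof}

For $k=1$ the form \eqref{CGform} with constant $C$ does not depend on the
defining function, see \cite[Section 2.4]{CG1}. So Corollary \ref{orders}
and part (i) contain \cite[Theorem 7]{CG2}. Part (ii) shows that the
tangential Ricci condition of \cite{CG4} forces the boundary metric of a
projectively compact metric to be Einstein, whereas $h_0$ is arbitrary in
case (A) of Theorem \ref{main}.

\section{Degeneracy loci}\label{5}

So far the hypersurface at infinity was given in advance. We now start
from a solution of the metricity equation on a manifold without boundary,
and show that the hypersurface is then produced by the equation.

\subsection{The determinant of a solution}\label{5.1}
Let $N$ be a projective manifold of dimension $n+1\geq2$ without
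boundary, and let $\hat\nabla$ be a connection in the projective class
which preserves a volume density. Let $\si$ be a solution of
\eqref{metr} and put $\tau=\det\si$. Where $\tau\neq0$, the tensor field
$|\tau|\si$ is the inverse of a metric $g$ whose Levi--Civita connection
is the projective modification of $\hat\nabla$ by $-\frac{d\tau}{2\tau}$,
see \cite{EM}. If the projective class also contains a metric which is
regular across the zeros of $\tau$, one is in the setting of geodesically
equivalent metrics. Normal forms for those are known at generic points
\cite{BM} and, in dimension two, at singular points \cite{AB}. We do not
assume that such a second metric exists.

\begin{thm}\label{locus}
Let $x\in N$ be a zero of $\tau$, and suppose that $\tau$ does not vanish
identically on any neighborhood of $x$. Then near $x$ we have
$$
\tau=\hat\tau f(u),
$$
where $\hat\tau$ is smooth and nowhere zero, $u$ is smooth with $u(x)=0$
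and $du\neq0$, and $f$ is a smooth function of one variable. The rank of
$\si(x)$ is $n$ or $n-1$, and in the second case one can take $f(u)=u^2$.
\end{thm}
\begin{proof}
Every point close to $x$ is joined to $x$ by a geodesic, so Proposition
\ref{rank} applies and gives the claim on the rank.

Suppose that the rank is $n$. Choose vector fields $X_j=\si(\omega_j)$,
$j=1,\dots,n$, which are independent at $x$, and a curve $\ga$ through
$x=\ga(0)$ transversal to their span. Then
$$
(u,s)\longmapsto\Fl^{X_1}_{s_1}\circ\dots\circ\Fl^{X_n}_{s_n}(\ga(u))
$$
defines a chart. By Lemma \ref{basic}, each of the flows multiplies $\tau$
by a smooth positive function. So the claim holds with
$f(u)=\tau(\ga(u))$.

Now let the rank be $n-1$. We use the coordinates of Proposition
\ref{rank} and write $z'=(z^1,\dots,z^n)$. By \eqref{jet2}, the equation
$\partial_0\tau=0$ defines a graph $Z=\{z^0=\varphi(z')\}$ with
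$\varphi=O(|z'|^2)$. Taylor's formula in the variable $z^0$ gives
$$
\tau=H(z')+\hat\tau u^2,\qquad u=z^0-\varphi(z'),
$$
where $\hat\tau(x)=-c\neq0$ and $H=O(|z'|^3)$. We have to show that $H=0$.

For $X=\si(\omega)$, let $\bar X=\sum_{j\geq1}X^j|_Z\,\partial_j$, viewed
as a vector field in the variables $z'$. Along $Z$ we have $\tau=H$ and
$d\tau=dH$, so Lemma \ref{basic} yields
\begin{equation}\label{Heq}
\bar X\cdot H=2\omega(\mu)|_Z\,H .
\end{equation}
By \eqref{jet1} there are smooth functions $e_j=O(|z|)$ such that, for
$\omega=dz^1-\sum_{j\geq2}e_jdz^j$, the components $X^2,\dots,X^n$ vanish
identically. For this choice $X^1=2z^1+O(|z|^2)$ and
$\omega(\mu)=1+O(|z|)$. Hence $H_1(t)=H(t,0,\dots,0)$ satisfies
$$
tH_1'(t)=(1+t\psi(t))H_1(t)
$$
for a smooth function $\psi$. The smooth function $H_1/t$ therefore solves
$(H_1/t)'=\psi\,H_1/t$. It vanishes at $t=0$, so $H_1=0$.

Thus $H$ vanishes on the $z^1$--axis. For $\omega=dz^j$ with $j\geq2$ we
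have $\bar X(0)=\pm\partial_j$. By \eqref{Heq} the flows of these vector
fields preserve the zero set of $H$, and starting from the $z^1$--axis
they sweep out a neighborhood of $0$. So $H=0$ near $0$.
\end{proof}

\subsection{Zeros of finite order}\label{5.2}
At a zero of finite order $k$, the theorem says that $\tau$ is a nowhere
vanishing multiple of $u^k$. Combined with the criterion of Section
\ref{2.1} and Theorem \ref{main}, this gives the following.

\begin{cor}
Suppose that $\det\si$ has no zero of infinite order. Then the set where
$\si$ is degenerate is either empty or a smooth embedded hypersurface of
$N$. For each of its components there is a positive integer $k$ such that,
locally on either side, $g$ is projectively compact of order $2/k$ and has
the form (A) or (B) of Theorem \ref{main}.
\end{cor}

The hypothesis is automatic if $N$ is connected, the projective structure
is real analytic, and $\si$ is non--degenerate at one point. Indeed, by
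\cite{EM} the solution $\si$ is then a component of a parallel section for
an analytic connection, and so it is analytic. For the same reason, case
(C) of Theorem \ref{main} does not occur if the extended projective
structure is real analytic. In the analytic category, every projective
extension of a metric to a connected boundary at infinity is thus a
projective compactification of order $2/k$ for some positive integer $k$.

\begin{thebibliography}{99}

\bibitem{AB} D.~Akpan, A.~Bolsinov, \emph{Beltrami problem in dimension
two: local normal forms}, arXiv:2606.10751.

\bibitem{BEG} T.N.~Bailey, M.G.~Eastwood, A.R.~Gover, \emph{Thomas's
structure bundle for conformal, projective and related structures}, Rocky
Mountain J. Math. \textbf{24} (1994), 1191--1217.

\bibitem{BVW} D.~Baskin, A.~Vasy, J.~Wunsch, \emph{Asymptotics of
radiation fields in asymptotically Minkowski space}, Amer. J. Math.
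\textbf{137} (2015), arXiv:1212.5141.

\bibitem{BM} A.V.~Bolsinov, V.S.~Matveev, \emph{Local normal forms for
geodesically equivalent pseudo--Riemannian metrics}, Trans. Amer. Math.
Soc. \textbf{367} (2015), arXiv:1301.2492.

\bibitem{BH} J.~Borthwick, Y.~Herfray, \emph{Asymptotic symmetries of
projectively compact order one Einstein manifolds}, arXiv:2309.09962.

\bibitem{CG1} A.~\v Cap, A.R.~Gover, \emph{Projective compactifications
and Einstein metrics}, J. Reine Angew. Math. \textbf{717} (2016),
arXiv:1304.1869.

\bibitem{CG2} A.~\v Cap, A.R.~Gover, \emph{Projective compactness and
conformal boundaries}, Math. Ann. \textbf{366} (2016), arXiv:1406.4225.

\bibitem{CG3} A.~\v Cap, A.R.~Gover, \emph{Scalar curvature and projective
compactness}, J. Geom. Phys. \textbf{98} (2015), arXiv:1409.1698.

\bibitem{CG4} A.~\v Cap, A.R.~Gover, \emph{Projective infinities and
$b$--calculus}, arXiv:2606.17597.

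\bibitem{EM} M.G.~Eastwood, V.S.~Matveev, \emph{Metric connections in
projective differential geometry}, in: Symmetries and overdetermined
systems of partial differential equations, IMA Vol. Math. Appl.
\textbf{144}, Springer, 2008, 339--350.

\bibitem{FlG} K.J.~Flood, A.R.~Gover, \emph{Metrics in projective
differential geometry: the geometry of solutions to the metrizability
equation}, J. Geom. Anal. \textbf{29} (2019), arXiv:1802.06329.

\bibitem{GL} C.R.~Graham, J.M.~Lee, \emph{Einstein metrics with prescribed
conformal infinity on the ball}, Adv. Math. \textbf{87} (1991), 186--225.

\bibitem{JS} M.S.~Joshi, A.~S\'a Barreto, \emph{Recovering asymptotics of
metrics from fixed energy scattering data}, Invent. Math. \textbf{137}
(1999), 127--143.

\bibitem{MT} V.S.~Matveev, P.J.~Topalov, \emph{Trajectory equivalence and
corresponding integrals}, Regul. Chaotic Dyn. \textbf{3} (1998), no.~2,
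30--45.

\bibitem{Takens} F.~Takens, \emph{Normal forms for certain singularities
of vectorfields}, Ann. Inst. Fourier \textbf{23} (1973), no.~2, 163--195.

\end{thebibliography}

\end{document}
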